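# Trapped interface eigenmodes in chains of three-dimensional resonators

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies wave localisation in chains of identical spherical high-contrast resonators in three-dimensional free space. We work with the full Helmholtz problem at a fixed contrast, so that both radiation and long-range coupling are present, and we make no diluteness assumption. We prove that a slow modulation of the spacings, in the form of a Su–Schrieffer–Heeger domain wall, can cancel the radiation exactly. This produces a square-integrable interface eigenmode whose frequency is embedded in the continuous spectrum. We then determine how well such modes can be localised: decay like $e^{-w(|x|)}$ along the chain can be achieved if and only if $\int_1^\infty w(t)t^{-2}\,dt<\infty$. In particular, no eigenmode is exponentially localised. Finally, we show that a chain of $N$ resonators can have a resonance of width at most $e^{-cN}$, and that this is optimal up to the value of $c$.

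## 1. Introduction

Chains of high-contrast resonators are a basic model for confining waves at subwavelength scales. In one dimension, Ammari, Barandun, Davies, Hiltunen, Kosche and Liu [2] proved that a long dimer chain with a Su–Schrieffer–Heeger (SSH) defect has a unique interface mode. This mode is exponentially localised, and finite-size effects on its frequency are exponentially small. The one-dimensional theory now includes aperiodic and multi-band chains [7, 10].

The extension to chains of three-dimensional resonators is proposed in [2], where long-range coupling is identified as the main difficulty. Edge and defect modes of such chains have been studied in [4, 5, 6], and the effects of slowly decaying interactions in [3, 9]. These works rest on the capacitance matrix or on asymptotics in the contrast. There is a second difficulty, which the capacitance matrix does not see. A chain in free space has continuous spectrum $[0,\infty)$, and a localised excitation can radiate in a continuum of directions. It is therefore unclear whether a true interface eigenmode can exist at all.

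In this paper, we answer this question for identical spheres of any radius compatible with the spacing. For every sufficiently small contrast parameter and every slowly varying envelope $g$ in an explicit class, we construct a chain with an exact eigenmode whose value on the $j$-th resonator is close to $g(x_j)\cos(\pi j/2)$ (Theorem 5.1). Only the positions $x_j$ are adjusted. To leading order the chain consists of dimers, with a dimerisation proportional to $g'/g$ that changes sign at the interface. We find the exact range of possible decay rates (Theorem 5.2). For example, $e^{-|x|/\log^2|x|}$ occurs, while $e^{-|x|/\log|x|}$ and $e^{-c|x|}$ do not. For chains of $N$ resonators, we prove that the logarithm of the best quality factor is of order exactly $N$ (Theorems 6.1 and 6.2).

Designing a medium around a prescribed embedded eigenfunction goes back to von Neumann and Wigner [22]. In closed waveguides, finitely many radiation channels can be cancelled by tuning the geometry [21]. The bound states in the continuum known for open periodic arrays are Bloch waves, which do not decay along the array [16], and there are non-existence theorems for locally perturbed open waveguides [15]. In photonics, the principle of *gentle confinement* says that a smooth envelope suppresses radiation [1]. It underlies the cavity designs of [12, 23], which also start from a target envelope. For chains of point dipoles, computations show polynomial growth of the quality factor in the periodic case [18] and exponential growth in a graded case [8]. The relation between a smooth domain wall and the envelope of its mode is well known in one dimension [13]. To the best of our knowledge, neither a fully localised eigenmode nor an exponential quality factor has previously been established for a chain of resonators in free space.

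Our approach is to write the sources of the field as a band-limited envelope times a bounded sequence of multipoles with no low spatial frequencies. Such sources do not radiate, and their interaction can be rewritten exactly with a rapidly decaying kernel. We then solve for the multipoles and the spacings together. The linearised problem is electrostatic, and we prove its surjectivity by variational and maximum principle arguments that hold for every radius.

Section 2 introduces the problem and reduces it to the axis of the chain. Section 3 constructs the envelopes and the non-radiating sources, and Section 4 treats the linearised problem. Trapped modes are the subject of Section 5 and finite chains that of Section 6. Section 7 contains concluding remarks. Appendix A recalls the passage from quasimodes to resonances.

## 2. Three-dimensional subwavelength resonator chains

We write $\mathbf x=(x,\mathbf x_\perp)\in\mathbb R\times\mathbb R^2$ and $r=|\mathbf x_\perp|$. Fix a radius $R\in(0,1/2)$ and wave speeds $v,v_b>0$. A *chain* is a finite or infinite union $D$ of balls $D_j$ of radius $R$, with centres $\mathbf x_j=(x_j,0)$ and spacings $s_j=x_{j+1}-x_j>2R$. The reference spacing is $1$, so $R$ close to $1/2$ corresponds to nearly touching resonators. With $k=\omega/v$, $k_b=\omega/v_b$ and contrast $\delta>0$, we consider

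$$
\begin{cases}
\Delta u+k^2u=0&\text{in }\mathbb R^3\setminus\overline D,\\
\Delta u+k_b^2u=0&\text{in }D,\\
u|_+=u|_-,\quad \delta\,\partial_\nu u|_+=\partial_\nu u|_-&\text{on }\partial D.
\end{cases}\tag{2.1}
$$

Here $\nu$ points out of $D$, and $+$ denotes the exterior trace. This is the equation $Pu=\omega^2u$ for the self-adjoint operator $P=-n^{-1}\nabla\cdot a\nabla$ on $L^2(n\,d\mathbf x)$, where $(a,n)=(1,v^{-2})$ outside $D$ and $(a,n)=\delta^{-1}(1,v_b^{-2})$ in $D$.

**Definition 2.1.** A *trapped mode* is a non-zero solution $u\in H^1(\mathbb R^3)$ of (2.1) with $\omega>0$. A *resonance* of a finite chain is a pole $\omega\neq0$ of the meromorphic continuation of $(P-\omega^2)^{-1}:L^2_{\rm comp}\to L^2_{\rm loc}$ from $\operatorname{Im}\omega>0$. Equivalently, (2.1) has a non-zero outgoing solution [11, Chapter 4].

We use $\hat f(\xi)=\int f(x)e^{-i\xi x}dx$ and call $\operatorname{supp}\hat f$ the *spectrum* of $f$. Unless stated otherwise, constants depend only on $R,v,v_b$, and estimates are uniform in $j$.

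### 2.1. Uniform and dimer chains

The *charge* of a harmonic function $U$ on $D_j$ is $-\frac1{4\pi}\int_{\partial D_j}\partial_\nu U$. Consider the uniform chain $x_j=j$. For $0<|\xi|\le\pi$, let $U_\xi$ be the $\xi$-quasiperiodic function that equals $e^{i\xi j}$ on $D_j$, is harmonic outside $D$, and decays as $r\to\infty$. It minimises the Dirichlet energy per period, and its charge on $D_0$ is the quasiperiodic capacitance

$$\Lambda(\xi)=\frac1{4\pi}\int_{|x|<1/2}|\nabla U_\xi|^2 .$$

This function is even and smooth for $\xi\neq0$. We set

$$\lambda=\Lambda(\pi/2),\qquad \omega_\delta=v_b\sqrt{3\delta\lambda/R^3}.\tag{2.2}$$

Next, place one ball at potential $1$ in a slab, at distance $s/2$ from a Neumann plane and $s'/2$ from a Dirichlet plane. Its charge $\Lambda_{ND}(s,s')$ is smooth in $s,s',R$. Repeated reflection gives two harmonic functions $U^\pm$ on the dimer chain with alternating spacings $s_0,s_1$. Their potentials are

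$$U^\pm|_{D_j}=\cos(\pi j/2)\pm\sin(\pi j/2),$$

and their charges are $\Lambda^\pm$ times their potentials, where $\Lambda^+=\Lambda_{ND}(s_0,s_1)$ and $\Lambda^-=\Lambda_{ND}(s_1,s_0)$. On the uniform chain, $U^\pm=\operatorname{Re}U_{\pi/2}\pm\operatorname{Im}U_{\pi/2}$ and $\Lambda^\pm=\lambda$. Put

$$p=\partial_s\Lambda_{ND}(1,1),\qquad q=-\partial_{s'}\Lambda_{ND}(1,1).$$

**Lemma 2.2.** *For every $R\in(0,1/2)$:*

1. *$\Lambda(\xi)=\lambda$ only for $\xi=\pm\pi/2$, and $\Lambda'(\pi/2)>0$;*
2. *$\lambda>R$;*
3. *$q>p\ge0$.*

*Proof.* (1) Let $0<\xi\le\pi$. Reflection in $x=0$ maps $U_\xi$ to its complex conjugate. Hence $2\pi\Lambda(\xi)$ is the least energy on $\{0<x<1/2\}$ among functions that equal $1$ on $D_0$, are real on $x=0$, and take values in $e^{i\xi/2}\mathbb R$ on $x=1/2$. For $0<t<1$, compose $U_\xi$ with the Lipschitz map

$$z\mapsto|z|\exp\big(it\min\{\operatorname{dist}(\arg z,\pi\mathbb Z),\xi/2\}\big).$$

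The result is admissible for $t\xi$, so

$$\Lambda(t\xi)\le\Lambda(\xi)-\frac{1-t^2}{2\pi}\int_{0<x<1/2}|U_\xi|^2|\nabla\arg U_\xi|^2 .$$

The integral is positive if $\xi<\pi$. Otherwise $U_\xi$ would be real near $D_0$, hence everywhere by analyticity, whereas it equals $e^{i\xi}$ on $D_1$. Thus $\Lambda$ is strictly increasing on $(0,\pi]$. Letting $t\to1$ gives $\Lambda'(\pi/2)>0$.

(2) Let $\phi=\sum_j i^j/\max(|\mathbf x-\mathbf x_j|,R)$ be the potential of uniformly charged spheres. Green's formula and the mean value property give, on one period,

$$\int\nabla U_{\pi/2}\cdot\nabla\bar\phi=4\pi,\qquad \int|\nabla\phi|^2=4\pi\Big(\frac1R+\sum_{j\ne0}\frac{i^j}{|j|}\Big)=4\pi\Big(\frac1R-\log2\Big).$$

By Cauchy–Schwarz, $\lambda\ge(R^{-1}-\log 2)^{-1}>R$.

(3) Restricting a minimiser to a smaller slab shows that $\Lambda_{ND}$ is non-decreasing in $s$, so $p\ge0$. Hadamard's formula and Cauchy–Schwarz give

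$$R\,\partial_R\Lambda_{ND}(1,1)=\frac R{4\pi}\int_{\partial D_0}|\partial_\nu U^+|^2\ge\frac{\lambda^2}R .$$

Since $\Lambda_{ND}$ is homogeneous of degree one in $(s,s',R)$, the left-hand side equals $\lambda+q-p$. Hence $q-p\ge\lambda(\lambda/R-1)>0$. ∎

### 2.2. Reduction to the axis

From now until Theorem 5.1, $\omega=\omega_\delta$ and $\delta$ is small. In particular $k^2,k_b^2=O(\delta)$.

Fix $R_1\in(R,1/2)$. Let $H$ be the Hilbert space of power series $f(z)=\sum f_lz^l$ with real coefficients and $\|f\|^2=\sum f_l^2R_1^{2l}<\infty$. Let $H'$ be its dual. We complexify both spaces when needed, keeping the pairing bilinear. Multiplication by a holomorphic function acts on $H'$ by transposition, and $\mathrm{ev}\in H'$ is evaluation at $0$. Set

$$G(z,r)=\frac{\cos(k\sqrt{z^2+r^2})}{\sqrt{z^2+r^2}},\qquad G(z)=\frac{\cos kz}{|z|_*},\qquad |z|_*=\pm z\ \text{ for }\pm\operatorname{Re}z>0 .$$

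A *source* $\mu\in H'$ at $\mathbf x_j$ generates the field $\langle\mu,G(x-x_j-\cdot\,,r)\rangle$, which solves the Helmholtz equation for $|\mathbf x-\mathbf x_j|>R_1$.

Let $J_l(\rho)$ and $Y_l(\rho)$ be the spherical Bessel functions $j_l(k\rho)$ and $y_l(k\rho)$, normalised to behave like $\rho^l$ and $\rho^{-l-1}$ at $0$. By their power series, they equal these powers times $1+O(\delta)$, uniformly in $l$ and for $|\rho|\le1$. The same series show that $\mathcal J:z^l\mapsto J_l$ is an operator $I+O(\delta)$ on $H$. In polar coordinates $(\rho,\vartheta)$ about $\mathbf x_j$, the addition theorem gives the field of $\mu$ as

$$\sum_l\langle\mu,J_l\rangle Y_l(\rho)P_l(\cos\vartheta),$$

where $P_l$ are the Legendre polynomials. A regular axisymmetric solution with values $f$ on the axis equals $\sum_l(\mathcal J^{-1}f)_lJ_l(\rho)P_l(\cos\vartheta)$.

The function $(J_l+t_lY_l)P_l$ extends into $D_j$ as a solution of (2.1) when

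$$t_l=-\frac{\beta_lJ_l(R)-\delta J_l'(R)}{\beta_lY_l(R)-\delta Y_l'(R)},\qquad \beta_l=\frac{k_bj_l'(k_bR)}{j_l(k_bR)} .$$

We have $\beta_l=(l/R)(1+O(\delta))$ for $l\ge1$, and $\beta_0=-\delta\lambda R^{-2}(1+O(\delta))$ by (2.2). Since $\lambda\neq R$, it follows that, uniformly in $l$,

$$t_0=(\lambda^{-1}-R^{-1})^{-1}+O(\delta),\qquad t_l=-R^{2l+1}(1+O(\delta))\quad(l\ge1).\tag{2.3}$$

Define the compact symmetric operator $\mathcal T_\delta:H\to H'$ by

$$\langle\mathcal T_\delta f,\tilde f\rangle=\sum_lt_l(\mathcal J^{-1}f)_l(\mathcal J^{-1}\tilde f)_l .$$

Then $\mathcal T_\delta=\mathcal T+O(\delta)$, where $\mathcal T$ is defined by the leading terms in (2.3) and $\mathcal J=I$. The static relation $\mu=\mathcal Tf$ says that the total harmonic field is constant on the sphere, with charge $\langle\mu,1\rangle$ equal to $\lambda$ times that constant.

**Proposition 2.3.** *Suppose that $\inf s_j>2R_1$, that $\sum\|\mu_j\|<\infty$, and that*

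$$\mu_j=\mathcal T_\delta f_j,\qquad f_j(z):=\sum_{i\ne j}\langle\mu_i,G(x_j-x_i+z-\cdot)\rangle .\tag{2.4}$$

*Then the sum $u$ of the fields of the $\mu_j$ extends to a solution of (2.1). On $D_j$ we have $u=\lambda^{-1}\langle\mu_j,1\rangle+O(\delta\|f_j\|)$. For $|\mathbf x-\mathbf x_j|\le(R+R_1)/2$ we have $|u|\le C\|f_j\|$.*

*Proof.* The fields with $i\ne j$ add up to a regular solution on a ball of radius larger than $R_1$ about $\mathbf x_j$, with axis values $f_j$. So, near $D_j$,

$$u=\sum_l(\mathcal J^{-1}f_j)_l(J_l+t_lY_l)P_l .$$

By (2.3), this series converges geometrically for $R^2/R_1<\rho<R_1$. Each term extends into $D_j$ as a solution of (2.1), and the interior series also converges geometrically. The estimates follow from (2.3). ∎

## 3. Envelopes and dark sources

In this section we introduce the ansatz $\mu_j=g(x_j+\cdot)\,b_j$ and show that it turns (2.4) into a short-range equation for a bounded sequence $b$.

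### 3.1. Envelopes

**Definition 3.1.** An *envelope of rate $\eta$* is an entire function $g$, positive and integrable on $\mathbb R$, such that

$$|g(x+z)|\le g(x)e^{\eta|z|}\qquad(x\in\mathbb R,\ z\in\mathbb C).$$

An envelope is bounded on $\mathbb R$ and, by the Paley–Wiener theorem, has spectrum in $[-\eta,\eta]$. Cauchy's estimate on the circle of radius $n/\eta$ gives

$$|g^{(n)}(x)|\le(e\eta)^ng(x).\tag{3.1}$$

Rates add under multiplication, and $g(z/L)$ has rate $\eta/L$. The next construction is a variant of Ingham's products [17], with factors that have no real zeros.

**Lemma 3.2.** *The function $g_*(z)=6(z-\sin z)/z^3$ is an envelope of some rate $\eta_*$. On $\mathbb R$ it satisfies $g_*\le g_*(0)=1$, and $g_*(x)\le e^{-c_*}$ for $|x|\ge1$ and some $c_*>0$.*

*Let $w\ge0$ be non-decreasing with $\int_1^\infty w(t)t^{-2}dt<\infty$. For every $\eta>0$ there is an envelope of rate $\eta$ with $g(x)\le C_{w,\eta}e^{-w(|x|)}$.*

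*Proof.* The upper bounds on $\mathbb R$ follow from $g_*(x)=3\int_0^1(1-t)^2\cos(tx)\,dt$. We also have $g_*(x)\ge c/(1+x^2)$ and $|g_*(z)|\le Ce^{|\operatorname{Im}z|}/(1+|z|^2)$. Hence $g_*(x+z)/g_*(x)$ is bounded by $Ce^{2|z|}$, uniformly in $x$. It equals $1$ at $z=0$, so the Schwarz lemma bounds it by $1+C'|z|$ for $|z|\le1$. Together these give the bound $e^{\eta_*|z|}$.

Put $n_m=1+\lceil w(2^{m+1})/c_*\rceil$, so that $\sum n_m2^{-m}<\infty$. The product $g(z)=\prod_{m\ge m_0}g_*(2^{-m}z)^{n_m}$ converges locally uniformly. It is an envelope of rate $\eta_*\sum_{m\ge m_0}n_m2^{-m}$, which is at most $\eta$ for large $m_0$. For $2^m\le|x|\le2^{m+1}$, its $m$-th factor is at most $e^{-w(|x|)}$. ∎

For a function $W(\tau)$ with values in a Banach space, define

$$\mathsf M_xW=\frac1{2\pi g(x)}\int\hat g(\tau)e^{i\tau x}W(\tau)\,d\tau .$$

**Lemma 3.3.** *Let $W$ be holomorphic with $\|W\|\le1$ on $|\tau|<\tau_0$, and let $\eta\le\tau_0/(2e)$. Uniformly in $x$ and in the envelope $g$ of rate $\eta$,*

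$$\|\mathsf M_xW\|\le2,\qquad \mathsf M_xW=W(0)-i\frac{g'(x)}{g(x)}W'(0)+O(\eta^2/\tau_0^2).$$

*Proof.* Integrating the Taylor series gives $\mathsf M_xW=\sum_n\frac{W^{(n)}(0)}{n!}\frac{g^{(n)}(x)}{i^ng(x)}$. By (3.1), the $n$-th term has norm at most $(e\eta/\tau_0)^n$. ∎

### 3.2. Dark sources

Let $\xi_0\in(0,1/4)$ be a number depending only on $R$, to be fixed in Lemma 4.2. Choose even smooth functions $\chi_0,\chi:\mathbb R\to[0,1]$ such that:

- $\chi_0=1$ on $[-\xi_0/2,\xi_0/2]$ and $\operatorname{supp}\chi_0\subset(-\xi_0,\xi_0)$;
- $\{\chi=1\}=[-\xi_0,\xi_0]$ and $\operatorname{supp}\chi\subset[-2\xi_0,2\xi_0]$.

Let $\check\chi$ be the inverse Fourier transform of $\chi$. We describe infinite chains by $x_0=0$ and $s_j=1+\sigma_j$, with $\sigma$ small in $\ell^\infty(\mathbb Z)$. The displacements $x_j-j$ may be unbounded.

**Definition 3.4.** A sequence $b\in\ell^\infty(H')$ is *dark* for the chain $\sigma$ if $\sum_j\langle b_j,f(x_j+\cdot)\rangle=0$ for every $f\in L^1(\mathbb R)$ with spectrum in $[-\xi_0,\xi_0]$.

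The sum converges absolutely because $f=\check\chi*f$. Any sequence can be made dark by correcting its monopoles, using a Neumann series of the kind familiar from irregular sampling [14]. For $c\in\ell^\infty(H')$ and $\varphi\in C_b(\mathbb R)$, set

$$\Phi_\sigma c(x)=\sum_j\langle c_j,\check\chi(x-x_j-\cdot)\rangle,\qquad Q_\sigma\varphi=\check\chi*\varphi-\sum_j\varphi(x_j)\check\chi(\cdot-x_j),$$

$$(\Pi_\sigma c)_j=c_j-\varphi(x_j)\,\mathrm{ev},\qquad\text{where }\varphi=(I-Q_\sigma)^{-1}\Phi_\sigma c .$$

**Lemma 3.5.** *For small $\|\sigma\|_\infty$, the operator $\Pi_\sigma$ is bounded on $\ell^\infty(H')$ and depends smoothly on $\sigma$. Every sequence $\Pi_\sigma c$ is dark. On bounded sets, $(\sigma,c)\mapsto\Pi_\sigma c$ is continuous for coordinatewise weak convergence.*

*Proof.* Change variables by the piecewise linear map $\mathsf x(t)$ with $\mathsf x(j)=x_j$. The kernels of $\Phi_\sigma$ and $Q_\sigma$ then involve only $\mathsf x'$ and differences $\mathsf x(t)-\mathsf x(t')$. These differences are affine in $\sigma$, and

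$$|\mathsf x(t)-\mathsf x(t')-(t-t')|\le\|\sigma\|_\infty|t-t'| .\tag{3.2}$$

As $\check\chi$ decays rapidly on horizontal strips, both operators are smooth in $\sigma$ in these coordinates. By Poisson summation, $Q_0$ annihilates bounded functions with spectrum in $\operatorname{supp}\chi$. Hence $Q_0^2=0$, and $\sum Q_\sigma^n$ converges uniformly for small $\sigma$. The continuity statement follows by dominated convergence in each term of this series.

With $b=\Pi_\sigma c$, the equation for $\varphi$ reads $\varphi-\check\chi*\varphi=\Phi_\sigma b$. Integrate it against $f$ as in Definition 3.4. The left-hand side gives $0$, and the right-hand side gives $\sum_j\langle b_j,f(x_j+\cdot)\rangle$. ∎

### 3.3. Short-range form of the interaction

**Lemma 3.6.** *For complex $|\theta|<\xi_0/4$ there is a decomposition*

$$e^{i\theta z}/|z|_*=E_\theta(z)+h_\theta(z),$$

*holomorphic in $\theta$ and in $z$ with $\operatorname{Re}z\ne0$, with the following properties.*

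1. *$|E_\theta(z)|\le C_{M,d}|z|^{-M}$ for $|\operatorname{Re}z|\ge d>0$, $|\operatorname{Im}z|\le2$ and every $M$.*
2. *$h_\theta$ is entire and locally bounded, uniformly in $\theta$. For real $\theta$, $\hat h_\theta(\xi)=-\chi_0(\xi)\log((\xi-\theta)^2)$.*

*Proof.* For real $\theta$ and real $z\ne0$, the inverse Fourier transform of $-\log((\xi-\theta)^2)$ is $e^{i\theta z}/|z|$. Split it using $\chi_0$, so that

$$E_\theta(z)=-\frac1{2\pi}\int(1-\chi_0(\xi))\log((\xi-\theta)^2)e^{i\xi z}d\xi .$$

Rotate the two half-lines $|\xi|\ge\xi_0$ to vertical half-lines, upwards if $\operatorname{Re}z>0$ and downwards otherwise. The integral is then absolutely convergent and holomorphic in $(\theta,z)$. Repeated integration by parts along the contour gives (1).

In the integral for $h_\theta$, the part with $|\xi|\ge\xi_0/2$ is holomorphic in $\theta$. So is the remaining part, after the substitutions $\xi=\theta+t(\pm\xi_0/2-\theta)$, $0<t<1$. ∎

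Let $\tau_0=\xi_0/8$ and assume $k\le\tau_0$. For $|\tau|<\tau_0$, put $E_{\tau,k}=\frac12(E_{k-\tau}+E_{-k-\tau})$ and define $h_{\tau,k}$ likewise. Their sum is $e^{-i\tau z}G(z)$. Define

$$(\mathcal V_{\sigma,\tau,k}b)_j(z)=\sum_{i\ne j}\langle b_i,E_{\tau,k}(x_j-x_i+z-\cdot)\rangle-\langle b_j,h_{\tau,k}(z-\cdot)\rangle,$$

$$F_j(\sigma,b;\tau,\delta)=e^{i\tau\cdot}b_j-\mathcal T_\delta\big(e^{i\tau\cdot}(\mathcal V_{\sigma,\tau,k}b)_j\big).$$

By (3.2) and Lemma 3.6, $F$ is a bounded linear function of $b\in\ell^\infty(H')$, smooth in $\sigma$ and holomorphic in $\tau$, with uniform bounds. As $\mathcal V$ is even in $k$,

$$F(\sigma,b;\tau,\delta)=F(\sigma,b;\tau,0)+O(\delta\|b\|_\infty).\tag{3.3}$$

**Proposition 3.7.** *Let $b$ be dark, let $g$ be an envelope of rate $\eta\le\tau_0/(2e)$, and let $\mu_j=g(x_j+\cdot)b_j$. With $f_j$ as in (2.4),*

$$\|f_j\|\le Cg(x_j)\|b\|_\infty,\qquad \mu_j-\mathcal T_\delta f_j=g(x_j)\,\mathsf M_{x_j}F_j(\sigma,b;\cdot,\delta).$$

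*Proof.* Fix $Z=x_j+z$. Fourier inversion gives

$$g(Y)G(Z-Y)=\frac1{2\pi}\int\hat g(\tau)e^{i\tau Z}(E_{\tau,k}+h_{\tau,k})(Z-Y)\,d\tau .$$

As a function of $Y$, the contribution of $h_{\tau,k}$ is entire with spectrum in $\operatorname{supp}\chi_0$. It is integrable on $\mathbb R$, because the other two terms are integrable at infinity. By darkness, the sum of its pairings with the $b_i$, $i\ne j$, is minus its pairing with $b_j$. Hence

$$f_j=g(x_j)\,\mathsf M_{x_j}\big[e^{i\tau\cdot}(\mathcal V_{\sigma,\tau,k}b)_j\big].$$

Also $\mu_j=g(x_j)\mathsf M_{x_j}[e^{i\tau\cdot}b_j]$. The identity follows, and Lemma 3.3 gives the bound. ∎

## 4. Linearisation about the uniform chain

In this section $\tau=\delta=0$, and we write $\mathcal V_\sigma=\mathcal V_{\sigma,0,0}$. We show that any bounded error in the equation can be corrected, to first order, by changing the spacings and the dark sources.

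### 4.1. Bloch sequences

On sequences $b_j=e^{i\xi j}\beta$ with $|\xi|\le\pi$, the operators $\mathcal V_0$ and $\Pi_0$ act through smooth symbols $V(\xi)$ and $\Pi(\xi)$. For $\xi\ne0$, the unmodified electrostatic interaction is

$$V_\infty(\xi)\beta=\sum_{n\ne0}e^{i\xi n}\langle\beta,1/|z-n-\cdot|_*\rangle ,$$

which converges by summation by parts. Put $\ell_\xi(\beta)=\langle\beta,e^{-i\xi\cdot}\rangle$. Poisson summation gives

$$V(\xi)\beta=V_\infty(\xi)\beta+\chi_0(\xi)\log(\xi^2)\,\ell_\xi(\beta)e^{i\xi z},\qquad \Pi(\xi)\beta=\beta-\chi(\xi)\ell_\xi(\beta)\,\mathrm{ev}.\tag{4.1}$$

Thus $\Pi(\xi)$ is invertible for $|\xi|>\xi_0$, and is a projection onto $\ker\ell_\xi$ for $|\xi|\le\xi_0$.

Let $L(\xi)=I-\mathcal TV(\xi)$. Let $e^{i\xi j}\beta^\xi$ be the multipole sources that generate $U_\xi$.

**Lemma 4.1.** *For $\xi_0<|\xi|\le\pi$, the operator $L(\xi)$ is invertible unless $\xi=\pm\pi/2$. At these two points its kernel is spanned by $\beta^\xi$.*

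*Proof.* Here $V=V_\infty$. An element of the kernel generates a decaying quasiperiodic harmonic function which is constant on each sphere, with charge $\lambda$ times the potential. This function is a multiple of $U_\xi$, and can be non-zero exactly when $\Lambda(\xi)=\lambda$. Now use Lemma 2.2 and the Fredholm alternative. ∎

Let $b^0$ be the sources of $U=\operatorname{Re}U_{\pi/2}$, and let $f^0=\mathcal V_0b^0$. Then

$$b^0=\mathcal Tf^0,\qquad b^0_{j+2}=-b^0_j,\qquad \Phi_0b^0=0,\qquad\langle b^0_j,1\rangle=\lambda\cos(\pi j/2).$$

For $X=(\sigma,c)\in\ell^\infty(\mathbb R\times H')$, define

$$F^0(X)=(I-\mathcal T\mathcal V_\sigma)\Pi_\sigma(b^0+c),\qquad A=DF^0(0).$$

The map $F^0$ is smooth near $0$, and $F^0(0)=0$.

### 4.2. Small quasimomenta

Darkness removes one degree of freedom at each $|\xi|\le\xi_0$. We recover it by moving the spheres.

Define $\dot b^0_j\in H'$ by $\langle\dot b^0_j,f\rangle=\langle b^0_j,f'\rangle$; it is bounded because $b_j^0$ lies in the range of $\mathcal T$. Put $d_j=\dot b^0_j+\mathcal T(f^0_j)'$. Suppose that $\sigma_j=y_{j+1}-y_j$ with $y$ bounded. Differentiating the kernels in the direction $\sigma$ gives

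$$(D\mathcal V\cdot\sigma)b^0=y\,(f^0)'+\mathcal V_0(y\dot b^0),\qquad (D\Pi\cdot\sigma)b^0=(\Pi_0-I)(y\dot b^0).$$

For the second identity, $\Phi_0b^0=0$ implies $(D\Phi\cdot\sigma)b^0=\Phi_0(y\dot b^0)$, and the derivative of $Q_\sigma$ does not contribute. Therefore

$$A(\sigma,c)=(I-\mathcal T\mathcal V_0)\Pi_0(c+y\dot b^0)-(y_jd_j)_j .\tag{4.2}$$

**Lemma 4.2.** *If $\xi_0$ is small enough, then $L(\xi)\ker\ell_\xi+\mathbb Cd_1=H'$ for all $|\xi|\le\xi_0$.*

*Proof.* Set $V_*(\xi)\beta=V_\infty(\xi)\beta+\log(\xi^2)\ell_\xi(\beta)e^{i\xi z}$. By (4.1), $V_*$ extends continuously to $\xi=0$ and agrees with $V$ on $\ker\ell_\xi$. Neither $V_*$ nor $d_1$ depends on the cut-offs. It is therefore enough to prove that

$$(\beta,t)\mapsto\big(\beta-\mathcal TV_*(\xi)\beta+td_1,\ \ell_\xi(\beta)\big)$$

is invertible on $H'\times\mathbb C$ at $\xi=0$. There it is real and Fredholm of index zero, and $V_*(0)=V(0)$ is symmetric. A cokernel element is thus a real pair $(f,\alpha)\in H\times\mathbb R$ with

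$$f=V(0)\mathcal Tf+\alpha,\qquad\langle d_1,f\rangle=0 .\tag{4.3}$$

We show that it vanishes.

**Step 1.** Place $\beta=\mathcal Tf$ at every integer and add up the fields, subtracting the constant $\langle\beta,1\rangle/|n|$ from the $n$-th field for $n\ne0$. The sum converges. Its incident part at $D_0$ differs from $V(0)\beta$ by a constant, since $\sum_nh_0'(z-n)=0$ by Poisson summation.

After adding a constant, we obtain a periodic harmonic function $U_*$ with incident part $f$. It takes a constant value $m$ on the spheres and has charge $\lambda m$ on each. Consequently

$$U_*=-2\lambda m\log r+\text{const}+O(e^{-r})\qquad(r\to\infty),$$

and this expansion can be differentiated. If $m=0$, Green's formula gives $U_*=0$, so $f=0$ and $\alpha=0$. Otherwise we may assume $m>0$. Then $U_*\to-\infty$ as $r\to\infty$, and the maximum principle and Hopf's lemma give $\partial_\nu U_*<0$ on every sphere.

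**Step 2.** Let $a_l$ and $\tilde a_l$ be the coefficients of $\rho^{-l-1}P_l$ in $U$ and $U_*$ about $D_1$. By (2.3), the coefficient of $\rho^lP_l$ in $U$ is $-R^{-2l-1}a_l$ for $l\ge1$. Hence

$$-\partial_\nu U=\sum_{l\ge0}(2l+1)R^{-l-2}a_lP_l ,$$

and similarly for $U_*$. Using $\int_{-1}^1tP_lP_{l+1}\,dt=\frac{2(l+1)}{(2l+1)(2l+3)}$, we find

$$\langle d_1,f\rangle=-\sum_{l\ge0}(l+1)R^{-2l-3}(a_l\tilde a_{l+1}+\tilde a_la_{l+1})=-\frac1{4\pi}\int_{\partial D_1}\cos\vartheta\;\partial_\nu U\,\partial_\nu U_* .$$

The function $U$ is odd about the planes $x=\pm1$. By the maximum principle, it is positive between them, outside the balls. By Hopf's lemma, $\partial_\nu U>0$ on the left half of $\partial D_1$, and by oddness $\partial_\nu U<0$ on the right half. The integrand is thus positive almost everywhere, which contradicts (4.3). ∎

We now fix $\xi_0$ as in this lemma.

### 4.3. Dimer perturbations

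Let $\mathcal A$ be the space of sequences in $H'$ with $c_{j+2}=-c_j$, and let $\mathcal R=(I-\mathcal T\mathcal V_0)\mathcal A$. On the uniform chain, let $b^\pm$ be the sources of $U^\pm$ and let $f^\pm=\mathcal V_0b^\pm$. Write $\mathcal T'$ for the derivative of $\mathcal T$ with respect to the parameter $\lambda$ in (2.3). Finally, set

$$F^1=-i\,\partial_\tau F(0,b^0;0,0)\in\mathcal A,\qquad \kappa=\frac{\Lambda'(\pi/2)}{p+q}>0 .$$

**Lemma 4.3.** *The operator $A$ maps the pairs with $\sigma$ of period $2$ and $c\in\mathcal A$ onto $\mathcal A$. If such a pair satisfies $A(\sigma,c)=-F^1$, then $\sigma_j=-\kappa(-1)^j$.*

*Proof.* By Lemma 4.1 and symmetry, $\mathcal R$ has codimension two in $\mathcal A$. It is the annihilator of $f^+$ and $f^-$ under the pairing summed over $j=0,1$. We have $\mathcal T'f=(t_0/\lambda)^2f(0)\,\mathrm{ev}$, and $t_0f^\pm_j(0)/\lambda$ is the potential of $U^\pm$ on $D_j$. For $j=0,1$ these potentials are $(1,1)$ and $(1,-1)$. Hence $\mathcal T'f^+$ and $\mathcal T'f^-$ form a basis of $\mathcal A/\mathcal R$.

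Let $\sigma$ be small and of period $2$. The frequencies of sources in $\mathcal A$ are odd multiples of $\pi/(s_0+s_1)$, which lie outside $\operatorname{supp}\chi$. So, on $\mathcal A$, we have $\Pi_\sigma=I$, and $\mathcal V_\sigma$ is the unmodified interaction. The sources of $U^\pm$ on the dimer chain therefore solve $b=\mathcal T\mathcal V_\sigma b$ with $\lambda$ replaced by $\Lambda^\pm$. Differentiating in $\sigma$ and using $b^0=\frac12(b^++b^-)$ gives

$$A(\sigma,c)\equiv\tfrac12(p\sigma_0-q\sigma_1)\mathcal T'f^++\tfrac12(p\sigma_1-q\sigma_0)\mathcal T'f^-\pmod{\mathcal R}.\tag{4.4}$$

Since $q>p\ge0$ and $A(0,\mathcal A)=\mathcal R$, surjectivity follows.

For $\xi=\pm\pi/2$ and small real $\tau$, Poisson summation again removes the $h$-terms, so

$$F_j\big(0,(e^{i\xi n}\beta^\xi)_n;\tau,0\big)=e^{i\xi j}L(\xi+\tau)(e^{i\tau\cdot}\beta^\xi).$$

For $\xi$ near $\pm\pi/2$, we have $\beta^\xi=\mathcal TV(\xi)\beta^\xi$ with $\lambda$ replaced by $\Lambda(\xi)$. Differentiating at $\pm\pi/2$ shows that $L'(\xi)\beta^\xi$ equals $\Lambda'(\xi)\mathcal T'V(\xi)\beta^\xi$ modulo the range of $L(\xi)$. Averaging over the two signs, we obtain

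$$F^1\equiv\tfrac12\Lambda'(\pi/2)\,\mathcal T'(f^+-f^-)\pmod{\mathcal R}.$$

Comparison with (4.4) gives $\sigma_1=-\sigma_0=\kappa$. ∎

### 4.4. A right inverse

**Proposition 4.4.** *The operator $A$ has a bounded real right inverse $B:\ell^\infty(H')\to\ell^\infty(\mathbb R\times H')$. Its matrix entries decay faster than any power of $|i-j|$. It maps $\mathcal A$ to pairs with $\sigma$ of period $2$ and $c\in\mathcal A$.*

*Proof.* The entries of $A$ decay rapidly, by (3.2), Lemma 3.6 and $(I-Q_0)^{-1}=I+Q_0$. Moreover, $A$ commutes with the shift by two sites combined with a change of sign of the $H'$-components. It is therefore a block convolution operator with a smooth symbol $\hat A(\xi)$, $\xi\in\mathbb R/\pi\mathbb Z$. The symbol acts on the Hilbert space of pairs with

$$\sigma_{j+2}=-e^{2i\xi}\sigma_j,\qquad c_{j+2}=e^{2i\xi}c_j .$$

Its target is the sum of the spaces of Bloch sequences with quasimomenta $\xi$ and $\xi+\pi$. We check that $\hat A(\xi)$ is onto for $|\xi|\le\pi/2$.

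- For $\xi_0<|\xi|<\pi/2$, take $\sigma=0$ and use (4.1) and Lemma 4.1.
- For $|\xi|=\pi/2$, use Lemma 4.3.
- For $|\xi|\le\xi_0$, pairs with $\sigma=0$ give everything at quasimomentum $\xi+\pi$, and $L(\xi)\ker\ell_\xi$ at quasimomentum $\xi$. Now take $y_j=e^{i\xi j}\sin(\pi j/2)$ in (4.2). Since $d_{j+2}=-d_j$, we have $y_jd_j=\frac12(e^{i\xi j}-e^{i(\xi+\pi)j})d_1$. Lemma 4.2 gives surjectivity.

Thus $\hat A^*(\hat A\hat A^*)^{-1}$ is a smooth symbol. Let $B$ be the real part of the corresponding convolution operator. ∎

## 5. Existence and sharp decay of trapped interface modes

In this section we solve the full problem, and then determine all possible decay rates along the chain.

### 5.1. Existence

**Theorem 5.1.** *Let $0<R<1/2$. There are $\varepsilon_0,c,C>0$ such that the following holds for every $0<\delta\le\varepsilon_0$ and every envelope $g$ of rate $\eta\le\varepsilon_0$. There is an infinite chain of balls of radius $R$, with $x_0=0$ and*

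$$s_j=1-\kappa(-1)^j\frac{g'(x_j)}{g(x_j)}+O(\eta^2+\delta),\tag{5.1}$$

*for which (2.1) has a trapped mode $u$ at the frequency $\omega_\delta$. The mode satisfies*

$$u=g(x_j)\big(\cos(\pi j/2)+O(\eta+\delta)\big)\ \text{ on }D_j,\qquad |u(\mathbf x)|\le Cg(x)e^{-cr}\ \text{ in }\mathbb R^3.\tag{5.2}$$

For an even envelope that decreases away from $0$, the leading term of (5.1) describes two opposite dimerisations joined at $D_0$. The gaps $s_{-1}$ and $s_0$ both belong to the family of longer gaps. This is the defect of [2], with a smooth transition in place of an abrupt one.

*Proof.* **Step 1: the fixed point.** For $X=(\sigma,c)$, put $b=\Pi_\sigma(b^0+c)$ and

$$\mathcal F(X)_j=\mathsf M_{x_j}F_j(\sigma,b;\cdot,\delta).$$

This is real by Proposition 3.7. Write $\gamma_j=g'(x_j)/g(x_j)=O(\eta)$. Lemma 3.3, (3.3) and Taylor's formula for $F^0$ give

$$\mathcal F(X)_j=(AX)_j+\gamma_jF^1_j+O(\|X\|_\infty^2+\eta^2+\delta).\tag{5.3}$$

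Hence $\Psi(X)=-B(\mathcal F(X)-AX)$ maps the ball $\|X\|_\infty\le C_1(\eta+\delta)$ into itself, if $C_1$ is large and $\varepsilon_0$ is small.

Give this ball the product of the weak topologies of $\mathbb R\times H'$. It is then convex, compact and metrisable. Each $x_j$ depends on finitely many coordinates of $\sigma$. The series defining $\mathcal V$, $\mathsf M_{x_j}$ and $B$ converge uniformly on the ball. Together with Lemma 3.5, this shows that $\Psi$ is continuous.

The Schauder–Tychonoff theorem gives a fixed point $X$. Applying $A$ to $X=\Psi(X)$ yields $\mathcal F(X)=0$. The sources $\mu_j=g(x_j+\cdot)b_j$ are summable, since $g$ is integrable and $\log g$ is Lipschitz. By Propositions 3.7 and 2.3, they generate a solution $u$ of (2.1). As $b=b^0+O(\eta+\delta)$, the first part of (5.2) holds.

**Step 2: the spacings.** By (3.1), $|\gamma_i-\gamma_j|\le C\eta^2|i-j|$. The decay of $B$ and (5.3) give

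$$X_j=-\gamma_j(BF^1)_j+O(\eta^2+\delta).$$

Lemma 4.3, applied to $-BF^1$, proves (5.1).

**Step 3: the bound for $r\ge1$.** The Fourier transform of $G(\cdot,r)$ is locally integrable. For $|\xi|>k$ it equals $2K_0(r\sqrt{\xi^2-k^2})$, where $K_0$ is the modified Bessel function. For real $|\tau|<\tau_0$, the function $e^{-i\tau z}G(z,r)$ is therefore the sum of a function with spectrum in $\operatorname{supp}\chi_0$ and

$$W_\tau(z,r)=\frac1\pi\int(1-\chi_0(\xi))K_0\big(r\sqrt{(\xi+\tau)^2-k^2}\big)e^{i\xi z}d\xi .$$

For complex $|\tau|<\tau_0$ and $|\xi|\ge\xi_0/2$, the square root has real part at least $|\xi|/2$. Since $R_1<1/2$, the function $W_\tau$ is holomorphic in $\tau$ for $|\operatorname{Im}z|\le R_1$. Two integrations by parts give $|W_\tau(z,r)|\le Ce^{-cr}(1+|z|)^{-2}$ there.

As in the proof of Proposition 3.7, darkness removes the low-frequency part. So

$$u(\mathbf x)=g(x)\,\mathsf M_x\Big[\sum_j\langle b_j,W_\tau(x-x_j-\cdot\,,r)\rangle\Big].$$

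Lemma 3.3 gives $|u|\le Cg(x)e^{-cr}$.

**Step 4: the bound for $r<1$.** On the balls $|\mathbf x-\mathbf x_j|\le(R+R_1)/2$, Propositions 2.3 and 3.7 give $|u|\le Cg(x)$. In the rest of the tube $r<1$, the function $u$ solves $(\Delta+k^2)u=0$ and tends to $0$ at infinity, because the sources are summable.

For small $\varepsilon_0$ and any $\epsilon>0$, the function $(Cg(x)+\epsilon)(2-r^2)$ is a positive strict supersolution there, by (3.1). It dominates $|u|$ on the boundary and at infinity. The maximum principle for the quotient, followed by $\epsilon\to0$, completes the proof of (5.2).

Thus $u\in L^2(\mathbb R^3)$, and Caccioppoli's inequality gives $u\in H^1(\mathbb R^3)$. It is non-zero on $D_0$. ∎

### 5.2. Sharp decay

We use Levinson's gap theorem [20], in the form given in [19, Chapter VII]. If $m$ is a finite complex measure on $\mathbb R$ such that

$$\int_1^\infty\frac{\log|m|([t,\infty))}{t^2}\,dt=-\infty$$

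and $\hat m$ vanishes on an interval, then $m=0$.

**Theorem 5.2.** *Let $w:[0,\infty)\to[0,\infty)$ be non-decreasing.*

1. *If $\int_1^\infty w(t)t^{-2}dt<\infty$, then for every $0<\delta\le\varepsilon_0$ there is a chain with a trapped mode at $\omega_\delta$ satisfying $|u(\mathbf x)|\le C_we^{-w(|x|)-cr}$.*
2. *If $\int_1^\infty w(t)t^{-2}dt=\infty$, then no chain, at any contrast or frequency, has a trapped mode with*
$$\|u\|_{L^2(\{x>t,\ r<1\})}=O(e^{-w(t)})\qquad(t\to\infty).$$

*Proof.* Part (1) follows from Lemma 3.2 and Theorem 5.1.

For (2), take the Fourier transform of $u$ in $x$. For almost every $|\xi|<k$, the function $\hat u(\xi,\cdot)$ is a square-integrable solution of $(\Delta_\perp+k^2-\xi^2)\hat u=0$ in $r>R$. It vanishes by Rellich's lemma.

Let $\psi$ be a test function supported in $R<r<1$. Then $f(x)=\int u\,\psi\,d\mathbf x_\perp$ belongs to $L^2(\mathbb R)$, and $\hat f=0$ on $(-k,k)$. The measure $f(x)g_*(kx/2)\,dx$ is finite, and its tails on $[t,\infty)$ are $O(e^{-w(t)})$. Since $g_*$ has spectrum $[-1,1]$, the Fourier transform of this measure vanishes on $(-k/2,k/2)$. Levinson's theorem gives $f=0$.

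Hence $u=0$ for $R<r<1$. By analyticity, $u=0$ outside $D$. Its Cauchy data on each sphere then vanish, so $u=0$ in $D$ as well. ∎

**Remark 5.3.** The same proof excludes the pointwise bound $|u|\le Ce^{-w(x)}$ on $\{x>0,\ r<1\}$, because $g_*$ is integrable. So the integral condition is necessary and sufficient for the bound in part (1).

## 6. Finite chains

A finite chain always radiates. In this section we determine how small the loss can be.

### 6.1. Exponentially narrow resonances

**Theorem 6.1.** *There is $c>0$, independent of $\delta$, with the following property. For every $0<\delta\le\varepsilon_0$ and every $N\ge N_0(\delta)$, there is a chain of $N$ balls of radius $R$ with a resonance $\omega^{(N)}$ such that*

$$|\omega^{(N)}-\omega_\delta|\le e^{-cN}.$$

*In particular, $|\operatorname{Im}\omega^{(N)}|\le e^{-cN}$. The spacings satisfy (5.1) and lie in a fixed compact subset of $(2R,\infty)$.*

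*Proof.* We may assume that $\varepsilon_0$ is so small that the spacings in Theorem 5.1 lie in $[1/2,3/2]$ and that $|u|\ge g(0)/2$ on $D_0$. Apply that theorem to the envelope

$$g(z)=g_*(5z/N)^n,\qquad n=\lfloor\varepsilon_0N/(5\eta_*)\rfloor .$$

Its rate is at most $\varepsilon_0$. It satisfies $g(0)=1$, and $g(x)\le e^{-c_*n}$ for $|x|\ge N/5$. The constants in (5.2) do not depend on $N$.

Keep the balls with $-\lfloor N/2\rfloor\le j<\lceil N/2\rceil$. Multiply $u$ by a cut-off in $x$ that equals $1$ near these balls and falls to $0$ within the next gap on each side. Multiply it also by a cut-off in $r$ that falls from $1$ to $0$ on $[N/4,N/2]$.

The resulting function $\tilde u$ lies in the domain of the operator $P$ of the finite chain, and is supported in $|\mathbf x|<N$. By (5.2) and interior gradient estimates,

$$\|(P-\omega_\delta^2)\tilde u\|\le e^{-2cN}\|\tilde u\|$$

for some $c>0$ and all large $N$. Proposition A.1 completes the proof. ∎

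### 6.2. Optimality

**Theorem 6.2.** *Fix $\delta>0$ and compact intervals $I\subset(0,\infty)$ and $I'\subset(2R,\infty)$. There is $C=C(\delta,I,I')$ such that, for every chain of $N\ge1$ balls with spacings in $I'$, every resonance with $\operatorname{Re}\omega\in I$ satisfies*

$$|\operatorname{Im}\omega|\ge e^{-CN}.$$

*Proof.* Suppose not. Then there is a sequence of chains and outgoing solutions $u$, indexed by $n\to\infty$, with $\epsilon:=|\operatorname{Im}\omega|\le e^{-nN}$. Let $\Sigma$ be the segment joining the two extreme centres. Normalise $\max_{\mathbf y\in\Sigma}\|u\|_{L^2(B(\mathbf y,2))}=1$, and translate so that the maximum is attained at $0$. Caccioppoli's inequality gives $\|u\|_{H^1(D_j)}\le C$.

**Step 1: the far field is small.** The distribution $S=(\Delta+k^2)u$ is given by

$$\langle S,\psi\rangle=\int_D(\delta^{-1}-1)\nabla u\cdot\nabla\psi-(\delta^{-1}k_b^2-k^2)u\psi .$$

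We have $u=-\Gamma_k*S$, where $\Gamma_k=e^{ik|\mathbf x|}/(4\pi|\mathbf x|)$. Let $k_0=\operatorname{Re}k$ and $u_0=-\Gamma_{k_0}*S$. For $|\mathbf x|\le CN$, the derivatives of $\Gamma_k-\Gamma_{k_0}$ of order at most two are $O(\epsilon(1+|\mathbf x|^{-1}))$. Hence $\|u-u_0\|_{H^1(B(\mathbf y,3))}\le CN\epsilon$ for $\mathbf y\in\Sigma$.

The formula for $S$ gives $\operatorname{Im}\langle S,\bar u\rangle=O(N\epsilon)$. Therefore

$$\frac{k_0}{16\pi^2}\int_{\mathbb S^2}|\hat S(k_0\theta)|^2d\theta=|\operatorname{Im}\langle S,\bar u_0\rangle|\le CN^2\epsilon .$$

Since $|\nabla\hat S|\le CN^2$ on the sphere of radius $k_0$, we obtain $|\hat S|\le CN^2\epsilon^{1/4}$ there.

Let $\mathbf e,\mathbf e'$ be orthonormal. The entire function $\alpha\mapsto\hat S(k_0(\mathbf e\cos\alpha+\mathbf e'\sin\alpha))$ is bounded by $e^{C_TN}$ on any strip $|\operatorname{Im}\alpha|\le2T$. By the three-lines theorem, on $|\operatorname{Im}\alpha|\le T$ it is bounded by

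$$e^{C_T'N}\epsilon^{1/8}\longrightarrow0 .\tag{6.1}$$

**Step 2: the near field is small away from the chain.** Let $|\mathbf x|\le3$ and $\operatorname{dist}(\mathbf x,\Sigma)\ge1$. There is a unit vector $\mathbf e$ with $(\mathbf x-\mathbf y)\cdot\mathbf e\ge1/2$ for all $\mathbf y\in D$. The plane wave expansion of $\Gamma_{k_0}$ gives

$$u_0(\mathbf x)=\frac1{8\pi^2i}\int_{\mathbf e^\perp}e^{i(\mathbf p+\gamma\mathbf e)\cdot\mathbf x}\,\hat S(\mathbf p+\gamma\mathbf e)\frac{d\mathbf p}{\gamma},\qquad\gamma=\sqrt{k_0^2-|\mathbf p|^2}\in\mathbb R_+\cup i\mathbb R_+ .$$

Split the integral with a smooth cut-off that equals $1$ for $|\mathbf p|\le M$ and $0$ for $|\mathbf p|\ge2M$, with $M$ large. For fixed $M$, the low-frequency part tends to $0$ uniformly, by (6.1).

The high-frequency part is $S$ applied to a kernel which, together with its gradient, is $O(e^{-M/4}(1+|\mathbf x-\mathbf y|)^{-2})$ on $D$. This follows by integrating by parts twice in $\mathbf p$. Summing over the balls bounds this part by $Ce^{-M/4}$, uniformly in $N$.

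Letting $n\to\infty$ and then $M\to\infty$, we conclude that the $L^2$ norm of $u$ on $\{|\mathbf x|\le3,\ \operatorname{dist}(\mathbf x,\Sigma)\ge1\}$ tends to $0$.

**Step 3: compactness.** By Step 2 and the normalisation, $u$ is bounded in $L^2(B(0,3))$, and hence in $H^1_{\rm loc}(B(0,3))$. Along a subsequence, $\omega$ and the centres near $B(0,3)$ converge, and $u$ converges weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. The limit solves (2.1) in $B(0,3)$ for the limiting balls, has norm $1$ on $B(0,2)$, and vanishes for $r>1$. Analyticity outside the balls and uniqueness for the Cauchy problem inside them force it to vanish on $B(0,2)$. This is a contradiction. ∎

## 7. Concluding remarks

The one-dimensional theory of [2] has two exponential features: the decay of the interface mode and the smallness of finite-size effects. In three dimensions they separate. Exact eigenmodes exist, but exponential decay is impossible, and the logarithmic integral is the precise obstruction. Exponentially small losses in finite chains remain possible, provided that the domain wall widens with the chain.

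The chains of Theorem 5.1 are tuned. We do not claim that every chain satisfying (5.1) traps a wave, or that the embedded eigenvalue is simple or persists under perturbation. It remains open to find the best constant in Theorem 6.1 and to quantify the loss caused by random errors in the positions. Our reduction uses axial symmetry, so screens of resonators and the Maxwell system would require further ideas.

## Appendix A. From quasimodes to resonances

The following is the argument of Tang and Zworski [24]; see also [11, Chapter 7]. We include it because the domain of our operator depends on $N$.

**Proposition A.1.** *Fix $\delta,\omega_0,c>0$ and let $N$ be large. Suppose that $B(0,N)$ contains a finite chain and the support of a function $\tilde u\ne0$ in the domain of $P$, and that $\|(P-\omega_0^2)\tilde u\|\le e^{-2cN}\|\tilde u\|$. Then there is a resonance within distance $d=e^{-cN}$ of $\omega_0$.*

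*Proof.* Let $\mathsf R(\omega)$ and $\mathsf R_0(\omega)$ be the continued resolvents of $P$ and $-v^2\Delta$. Choose cut-offs $\psi_0,\psi_1,\psi_2$ varying on the scale $N$ and supported in $\mathcal B=B(0,8N)$, with $\psi_0=1$ near $\overline{B(0,N)}$ and $\psi_{i+1}=1$ on $\operatorname{supp}\psi_i$. Let $\omega_1=\omega_0+iT/N$ and

$$\mathsf Q(\omega)=(1-\psi_0)\mathsf R_0(\omega)(1-\psi_1)+\psi_2\mathsf R(\omega_1)\psi_1 .$$

Then $\mathsf R(I+\mathsf K)=\mathsf Q$ on $L^2(\mathcal B)$, where

$$\mathsf K(\omega)=-[P,\psi_0]\mathsf R_0(\omega)(1-\psi_1)+\big([P,\psi_2]+(\omega_1^2-\omega^2)\psi_2\big)\mathsf R(\omega_1)\psi_1 .$$

Self-adjointness gives $\|\mathsf K(\omega_1)\|\le C/T$, which is at most $1/2$ for a fixed large $T$.

For $|\omega-\omega_1|\le20T/N$, the explicit free kernel and elliptic estimates show that $\mathsf Q$ and $\mathsf K$ map $L^2(\mathcal B)$ to $H^1(\mathcal B)$ with norm at most $N^C$. Hence $\mathsf K^4$ has trace norm at most $N^C$. The standard determinant inequalities [11, Appendix B], applied to $\mathsf D=\det(I-\mathsf K^4)$, give

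$$|\mathsf D(\omega)|\le e^{N^C},\qquad|\mathsf D(\omega_1)|\ge e^{-N^C},\qquad\|\mathsf R(\omega)\|_{L^2(\mathcal B)\to L^2(\mathcal B)}\le e^{N^C}/|\mathsf D(\omega)| .$$

By Cartan's minimum modulus theorem, there is a circle about $\omega_0$, of radius between $d/2$ and $d$, on which $|\mathsf D|\ge\exp(-N^C\log(1/d))$.

Suppose that there is no resonance in $|\omega-\omega_0|\le d$. The maximum principle then gives $\|\mathsf R\|\le e^{N^{C_1}}$ on the disc $|\omega-\omega_0|\le d/2$, for some $C_1$. On the chord $\operatorname{Im}\omega=dN^{-C_1}$ of this disc, self-adjointness gives $\|\mathsf R\|\le CN^{C_1}/d$. In the part of the disc below the chord, the arc has harmonic measure $O(N^{-C_1})$ at $\omega_0$. The two-constants theorem yields $\|\mathsf R(\omega_0)\|\le CN^{C_1}/d$.

Since $\tilde u=\mathsf R(\omega_0)(P-\omega_0^2)\tilde u$, we obtain $1\le CN^{C_1}e^{-cN}$. This is false for large $N$. ∎
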